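\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\vt}{\vartheta}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lg}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\GR}{GR_{||}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Coframe energy-momentum current. Range of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy-momentum tensor of three-parameter coframe (teleparallel) gravity is known to be traceless, with symmetric and antisymmetric parts that are in general non-zero. We ask which traceless tensors occur as its values at a point. It is shown that all of them occur, except in exactly five models. For three of these the range is found explicitly. The other two are the teleparallel equivalent of GR and its dual. There every traceless tensor with a cyclic vector occurs, but a negative Maxwell tensor plus null dust does not. For all viable models, and for generic ones, the whole range is realized by local vacuum solutions. Consequently, GR is the only viable model whose current obeys an algebraic restriction other than the vanishing of the trace.
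\end{abstract}

\noindent Keywords: teleparallel gravity, energy-momentum current, Rainich conditions.

\section{Introduction. Coframe gravity}

Coframe gravity assigns to the gravitational field a local conserved energy-momentum current \cite{Itin0}. The algebraic structure of this current has been studied from several sides:
\begin{itemize}
\item[1.] Itin \cite{Itin} proved that its tensor is traceless in every model, that the antisymmetric part vanishes identically only in the Yang-Mills model, and that the symmetric part never vanishes identically.
\item[2.] The vanishing trace was related to conformal symmetry in \cite{OR}. The current was extended to general linear constitutive laws in \cite{IOBH}, and was recently re-examined for the three-parameter family in \cite{HBL}.
\item[3.] In the teleparallel equivalent of GR the tensor has been evaluated in special frames. The energy is positive to leading order in small vacuum regions \cite{SN}, while its density can have either sign for exact plane waves \cite{For}.
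\end{itemize}
More is known for the Maxwell field, where the Rainich conditions \cite{Rai} say exactly which tensors occur. A version for $SU(2)$ fields is given in \cite{Liu}. We know of no corresponding result for the coframe current.

Let us fix the notation, which follows \cite{Itin}. The coframe $\vt^a$, with dual frame $e_a$, is orthonormal for $\eta_{ab}={\rm diag}(-1,1,1,1)$. With $\C^a=d\vt^a$ the Lagrangian is
\begin{equation}\label{lagr}
\Lg=\tfrac12\C_a\wedge*\F^a,\qquad
\F^a=\rho_1\C^a+\rho_2\,e^a\hook(\vt^b\wedge\C_b)+\rho_3\,e_b\hook(\vt^a\wedge\C^b),
\end{equation}
where the $\rho_i$ are not all zero. The vacuum field equation and the current are
\begin{equation}\label{feq}
\E_a:=d*\F_a-\T_a=0,\qquad \T_a=(e_a\hook\C^b)\wedge*\F_b-e_a\hook\Lg=T_{ab}*\vt^b .
\end{equation}
The models with $\rho_1=0$, $\rho_3\ne0$ are called \emph{viable}. The teleparallel equivalent of GR, denoted $\GR$, is the viable model with $2\rho_2+\rho_3=0$.\footnote{This is the form of the condition in Section 4 of \cite{Itin}. In other places there $\rho_2$ and $\rho_3$ are interchanged.} We use the parameters
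\[
\alpha=\rho_1+\rho_3,\qquad \beta=-\rho_3,\qquad \gamma=\rho_2 .
\]
At a point, $T_{ab}$ is a quadratic function $Q(\C)$ of the 24 components of $\C^a$. Its \emph{range} $\R$ is a Lorentz invariant cone in the 15-dimensional space of traceless tensors.

In the present paper we prove that \emph{$\R$ is the whole space of traceless tensors if and only if the model is not one of the following five:}
\begin{center}
\begin{tabular}{lccc}
model & $\rho_1:\rho_2:\rho_3$ & $\alpha:\beta:\gamma$ & range\\ \hline
Yang-Mills & $1:0:0$ & $1:0:0$ & Theorem \ref{elem}\\
vector & $1:0:-1$ & $0:1:0$ & Theorem \ref{elem}\\
axial & $0:1:0$ & $0:0:1$ & Theorem \ref{elem}\\
$\GR$ & $0:-1:2$ & $2:-2:-1$ & Theorems \ref{dense}, \ref{gap}\\
dual of $\GR$ & $1:-2:1$ & $2:-1:-2$ & transpose of the above
\end{tabular}
\end{center}
Surjectivity in all other models is Theorem \ref{onto}. In $\GR$ the range contains an explicit open dense set, and yet it is not the whole space. Theorem \ref{shell} shows that, for viable and for generic models, the field equation imposes no further restriction.

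\section{Algebraic relations}

\subsection{Basic facts}

We identify vectors with 1-forms, and extend the scalar product bilinearly to complex vectors. Define $v$ and $w$ by
\[
v=e_a\hook\C^a,\qquad \A=\vt_a\wedge\C^a=-*w .
\]
Then $\F^a=\alpha\C^a+\beta\,\vt^a\wedge v+\gamma*(\vt^a\wedge w)$, and
\begin{equation}\label{Tab}
T_{ab}=\langle e_a\hook\C^c,e_b\hook\F_c\rangle-\tfrac12\eta_{ab}\langle\C^c,\F_c\rangle .
\end{equation}
The real 2-forms make up a complex 3-space $W$, in which $i$ acts as $*$. It carries the complex bilinear product $(\omega,\omega')=\langle\omega,\omega'\rangle-i\langle*\omega,\omega'\rangle$, and $\im(\omega,\omega')*1=\omega\wedge\omega'$. The wedge product of complex vectors is read in $W$ by the same rule $i=*$. Put
\[
u=v+iw,\qquad z=\beta v+i\gamma w .
\]
For every vector $y$ we have
\begin{equation}\label{uF}
u\cdot y=(\C_a,\vt^a\wedge y),\qquad \F^a=\alpha\C^a+\vt^a\wedge z .
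\end{equation}

Take a null tetrad with $k\cdot l=-1$, $m\cdot\bar m=1$, oriented so that $k\wedge\bar m=l\wedge m=0$ in $W$. A basis of $W$ is
\[
E_+=k\wedge m,\qquad E_0=k\wedge l=-m\wedge\bar m,\qquad E_-=l\wedge\bar m .
\]
Its non-zero products are $(E_+,E_-)=-2$ and $(E_0,E_0)=-1$. Write $\C^a=\sum Z_j^aE_j$ and $\vt^a\wedge z=\sum N_j^aE_j$, so that $Z_j$ and $N_j$, $j=+,0,-$, are complex vectors. For $z=ak+bl+cm+d\bar m$,
\begin{equation}\label{N}
N_+=-cl-a\bar m,\qquad N_0=ak-bl+cm-d\bar m,\qquad N_-=-dk-bm .
\end{equation}
The first relation in (\ref{uF}) becomes $u=U(Z)$, where
\begin{equation}\label{U}
\begin{aligned}
U(Z)\cdot k&=2Z_-\cdot\bar m-Z_0\cdot k,&\qquad U(Z)\cdot l&=2Z_+\cdot m+Z_0\cdot l,\\
U(Z)\cdot m&=2Z_-\cdot l-Z_0\cdot m,& U(Z)\cdot\bar m&=2Z_+\cdot k+Z_0\cdot\bar m .
\end{aligned}
\end{equation}
Observe that $U(N)=3z$.

\subsection{Tensor - matrix equivalence}

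With $F_j=\alpha Z_j+N_j$ define a Hermitian and an antisymmetric $3\times3$ matrix,
\begin{equation}\label{hs}
h_{ij}=2(Z_i\cdot\bar F_j+F_i\cdot\bar Z_j),\qquad s_{ij}=2(Z_i\cdot F_j-Z_j\cdot F_i).
\end{equation}

\begin{proposition}\label{dict}
The matrices $h$ and $s$ represent the symmetric and the antisymmetric part of $T$:
\begin{gather*}
T(l,l)=\tfrac12h_{++},\qquad T(k,k)=\tfrac12h_{--},\qquad T(\bar m,\bar m)=-\tfrac12h_{+-},\\
T(k,l),\ T(l,k)=\tfrac18h_{00}\mp\tfrac12\re s_{+-},\qquad T(m,\bar m)=\tfrac18h_{00}+\tfrac i2\im s_{+-},\\
T(l,\bar m),\ T(\bar m,l)=-\tfrac14(h_{+0}\mp s_{+0}),\qquad T(k,m),\ T(m,k)=\tfrac14(h_{-0}\mp s_{-0}).
\end{gather*}
\end{proposition}
\begin{proof}
As an ordinary 2-form, $\sum Z_jE_j$ equals $\omega+\bar\omega$, with the self-dual part
$\omega=Z_+k\wedge m+Z_-l\wedge\bar m+\frac12Z_0(k\wedge l-m\wedge\bar m)$. Its contractions with $k,l,m,\bar m$ are
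\[
\tfrac12Z_0k-Z_-\bar m,\qquad -\tfrac12Z_0l-Z_+m,\qquad \tfrac12Z_0m-Z_-l,\qquad -\tfrac12Z_0\bar m-Z_+k .
\]
Insert these in (\ref{Tab}). The products of parts of opposite duality are symmetric and give the $h$-terms. The products of parts of equal duality cancel the $\eta_{ab}$ term and leave the $s$-terms.
\end{proof}

These formulas define a one-to-one correspondence between pairs $(h,s)$ and traceless tensors. We need three kinds of Lorentz transformations.
\begin{itemize}
\item[i)] A rotation of $m$ multiplies $h_{+-}$ by an arbitrary phase and preserves $s_{+-}$.
\item[ii)] The half-turn $k\leftrightarrow l$, $m\leftrightarrow\bar m$ gives $h_{++}\leftrightarrow h_{--}$, $h_{+-}\to\bar h_{+-}$, $s_{+-}\to-s_{+-}$.
\item[iii)] A null rotation about $l$ acts on the index $j$ by $(Z_+,Z_0,Z_-)\to(Z_+,\,Z_0+2\zeta Z_+,\,Z_--\zeta Z_0-\zeta^2Z_+)$. It preserves $h_{++}$, $s_{+0}$ and $I:=s_{+-}^2-s_{+0}s_{-0}$, while
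\begin{equation}\label{null}
h_{+0}\to h_{+0}+2\bar\zeta h_{++},\qquad s_{+-}\to s_{+-}-\zeta s_{+0}.
\end{equation}
\end{itemize}
There is also a duality between models. Replace $\C^a$ by $*\C^a$ and interchange $\beta$ with $\gamma$. Then $Z_j$ and $F_j$ are multiplied by $i$, so $(h,s)\to(h,-s)$. Thus \emph{the interchange $\beta\leftrightarrow\gamma$ transposes the range}.

\subsection{Quadratic relations}

A quadratic map which has a zero with surjective differential is onto, see e.g. \cite{Agr}. At the zeros used below the differential is not surjective, so we need a Lyapunov-Schmidt form of this fact. In both statements $Q$ may be restricted to a linear subspace of its domain when the differential is taken.

\begin{proposition}\label{red}
Let $\C_p$ be a smooth compact family of zeros of $Q$. Suppose that the image of $dQ(\C_p)$ is the common kernel of independent linear functionals $X_1,\dots,X_n$, depending on $p$. For $T$ in a bounded set and small $\varepsilon$ there is a tensor $\mu$, depending smoothly on $(\C_p,T,\varepsilon)$, with the following properties. The functions $\mu_j=X_j(\mu)$ equal $X_j(T)$ at $\varepsilon=0$. If all $\mu_j$ vanish for some $p$ and some $\varepsilon>0$, then $T\in\R$.
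\end{proposition}
\begin{proof}
Fix auxiliary Euclidean products. Consider the equation
\[
dQ(\C_p)D+\varepsilon Q(D)+\mu=T,
\]
with $D$ orthogonal to the kernel of $dQ(\C_p)$ and $\mu$ orthogonal to its image. For $\varepsilon=0$ this is an invertible linear system, so the implicit function theorem solves it for small $\varepsilon$. If all $\mu_j$ vanish, then $\mu=0$ and $Q(\C_p+\varepsilon D)=\varepsilon T$.
\end{proof}

\begin{proposition}\label{one}
Suppose that at some zero of $Q$ the image of $dQ$ is the kernel of a single functional $X$. Let $X$ depend on both $h$ and $s$, and let some rotation send $X$ to $-X$. Then $\R$ contains every traceless tensor.
\end{proposition}
\begin{proof}
The tensors with $X(gT)=0$ for all $g$ in the connected Lorentz group form an invariant subspace. The symmetric traceless tensors and the antisymmetric tensors are inequivalent irreducible representations, and $X$ vanishes on neither. So this subspace is zero. Hence for $T\ne0$ the function $X(gT)$ takes a non-zero value and, by the rotation, also the opposite one. Join the two group elements by a path. For small $\varepsilon>0$ the function $\mu_1$ changes sign along this path. Thus some $gT$ lies in $\R$, and so does $T$.
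\end{proof}

\section{Coframe current}

\subsection{Three elementary models}

\begin{theorem}\label{elem}
Let $T$ be traceless.
\begin{itemize}
\item[i)] For $\beta=\gamma=0$, $T\in\R$ if and only if $T$ is symmetric and $h/\alpha$ has at most one negative eigenvalue.
\item[ii)] For $\alpha=\gamma=0$, $T\in\R$ if and only if $x^aT_{ab}=\lambda x_b$ for a real vector $x\neq0$ and a number $\lambda$ with ${\rm sign}\,\lambda={\rm sign}(\beta\,x\cdot x)$, where ${\rm sign}\,0=0$.
\item[iii)] For $\alpha=\beta=0$, the range is that of ii) transposed, with $\gamma$ in place of $\beta$.
\end{itemize}
In particular, none of these ranges is the whole space.
\end{theorem}
\begin{proof}
In case i), $s=0$ and $h_{ij}=4\alpha Z_i\cdot\bar Z_j$. The Gram matrices of three vectors in a Hermitian space of signature $(3,1)$ are exactly those with at most one negative eigenvalue.

In case ii), write $\C_a=\frac12C_{abc}\vt^b\wedge\vt^c$. Then (\ref{Tab}) reads
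\[
T_{ab}=\beta\big(C_{bac}v^c+v_av_b-\tfrac12\eta_{ab}v^2\big),\qquad\text{so that}\quad v^aT_{ab}=\tfrac12\beta v^2v_b .
\]
This gives necessity. (If $v=0$, then $T=0$ and any null $x$ will do.) Conversely, rescale $x$ to a vector $v$ with $\lambda=\frac12\beta v^2$. The matrix $K_{ba}=T_{ab}/\beta-v_av_b+\frac12\eta_{ab}v^2$ has $K_{ba}v^a=0$ and trace $v^2$. Choose $y$ with $y\cdot v=1$ and put $C_{bac}=K_{ba}y_c-K_{bc}y_a$. Then $C_{bac}v^c=K_{ba}$, and the trace vector of $\C$ has the form $v-r$ with $r\cdot v=0$. If $r\ne0$, choose $r'\perp v$ independent of $r$, and $n$ with $n\cdot r'=1$, $n\cdot r=0$. Adding $n^b\,r'\wedge r$ to $\C^b$ corrects the trace vector to $v$ and does not change $C_{bac}v^c$.

Case iii) follows by duality.
\end{proof}

\subsection{Zeros of the current}\label{zeros}

Let $\alpha\ne0$. Rescaling the Lagrangian rescales $T$, so we put $\alpha=1$. In terms of $Y_j=2Z_j+N_j$,
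\begin{equation}\label{Y}
h_{ij}=Y_i\cdot\bar Y_j-N_i\cdot\bar N_j,\qquad s_{ij}=Y_i\cdot N_j-Y_j\cdot N_i,\qquad U(Y)=2u+3z .
\end{equation}
Denote the scalar products of $Y_j$ with the tetrad vectors as follows:
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &k&l&m&\bar m\\ \hline
Y_+&q&r&\xi&\sigma\\
Y_0&f&f'&p&p'\\
Y_-&r'&q'&\sigma'&\xi'
\end{array}
\end{equation}
Restrict $Q$ to the subspace on which $u=(x+iy)k+(x'+iy')l$, with $x,y,x',y'$ real. There $z=ak+bl$ and $2u+3z=Ak+Bl$, where
\[
a=\beta x+i\gamma y,\qquad A=(2+3\beta)x+i(2+3\gamma)y,
\]
and $b,B$ are the same expressions in $x',y'$. By (\ref{U}),
\[
f=2\xi'+B,\qquad f'=-2\xi-A,\qquad p=2q',\qquad p'=-2q .
\]
The remaining entries of (\ref{table}), together with $x,y,x',y'$, are independent variables. From (\ref{N}) and (\ref{Y}),
\begin{equation}\label{comp}
\begin{aligned}
h_{++}&=|\xi|^2+|\sigma|^2-2\re q\bar r-|a|^2,& h_{--}&=|\xi'|^2+|\sigma'|^2-2\re q'\bar r'-|b|^2,\\
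h_{00}&=|p|^2+|p'|^2-2\re(f\bar f'+a\bar b),& h_{+-}&=\xi\bar\sigma'+\sigma\bar\xi'-q\bar q'-r\bar r',\\
h_{+0}&=\xi\bar p+\sigma\bar p'-q\bar f'-r\bar f,& h_{-0}&=\sigma'\bar p+\xi'\bar p'-r'\bar f'-q'\bar f,\\
s_{+0}&=-aq-br,\qquad s_{-0}=ar'+bq',& s_{+-}&=a\xi'-b\xi .
\end{aligned}
\end{equation}
Put
\[
\kappa_1=(1+\beta)(1+2\beta),\quad \kappa_2=(1+\gamma)(1+2\gamma),\quad J=\kappa_1xx'+\kappa_2yy',\quad \Delta=(\beta-\gamma)^2-\beta^2\gamma^2 .
\]
Since $\re(A\bar B-a\bar b)=4J$, every choice of $u$ with $J=0$ and $ab\ne0$ gives a torus of zeros of $Q$:
\begin{equation}\label{zero}
\sigma=ae^{2i\phi},\qquad \sigma'=be^{2i\phi'},\qquad \xi=\xi'=q=q'=r=r'=0 .
\end{equation}

\begin{proposition}\label{lin}
Let $\tau=\bar A/a+\bar B/b$. At a zero (\ref{zero}),
\begin{equation}\label{tau}
|ab|^2(|\tau|^2-4)=4\Delta\,(xy'-x'y)^2 .
\end{equation}
Suppose that $dJ\ne0$ or $\im\big(\tau ab\,e^{i(\phi+\phi')}\big)\ne0$. If $|\tau|\ne2$, the image of $dQ$ is the kernel of
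\[
X_3=\im\Big(e^{-i(\phi-\phi')}\frac{h_{+-}}{a\bar b}+e^{-i(\phi+\phi')}\frac{s_{+-}}{ab}\Big).
\]
If $\tau=2e^{2i\chi}$, it is the common kernel of $X_3$, $X_1=\re(e^{-i\phi}a_1)$ and $X_2=\re(e^{-i\phi'}a_2)$, where
\[
a_1=\frac{b\,h_{+0}-\bar B s_{+0}}{ab\,e^{i\chi}},\qquad a_2=\frac{a\,h_{-0}-\bar A s_{-0}}{ab\,e^{i\chi}} .
\]
\end{proposition}
\begin{proof}
Write $\beta'=2+3\beta$, $\gamma'=2+3\gamma$. Then
\begin{align*}
\tfrac12\tau ab&=\beta\beta'xx'+\gamma\gamma'yy'+i(\gamma-\beta)(xy'+x'y),\\
ab&=\beta^2xx'-\gamma^2yy'+i\beta\gamma(xy'+x'y).
\end{align*}
The squares of the imaginary parts differ by $\Delta(xy'+x'y)^2$. The condition $J=0$ says $(\beta'^2-\beta^2)xx'=-(\gamma'^2-\gamma^2)yy'$, and by it the squares of the real parts differ by $-4\Delta\,xx'yy'$. This proves (\ref{tau}).

The linearization of (\ref{comp}) splits into two blocks. In the first one, $q,q',r,r'$ determine $\delta h_{\pm0}$ and $\delta s_{\pm0}$. The variables $r,r'$ give arbitrary values to $\delta s_{\pm0}$, and
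\[
b\,\delta h_{+0}-\bar B\,\delta s_{+0}=ab(\tau q-2e^{2i\phi}\bar q),\qquad
a\,\delta h_{-0}-\bar A\,\delta s_{-0}=-ab(\tau q'-2e^{2i\phi'}\bar q').
\]
The map $q\mapsto\tau q-2e^{2i\phi}\bar q$ is invertible for $|\tau|\ne2$. For $\tau=2e^{2i\chi}$ its image is the line $ie^{i(\phi+\chi)}\mathbb R$. This gives $X_1$, and $X_2$ arises in the same way.

In the second block, $\delta\sigma$ and $\delta\sigma'$ give arbitrary values to $\delta h_{++}$ and $\delta h_{--}$, and affect nothing else. With $\xi=a\theta$, $\xi'=b\theta'$,
\begin{gather*}
\delta h_{+-}=a\bar b(\theta e^{-2i\phi'}+\bar\theta'e^{2i\phi}),\qquad \delta s_{+-}=ab(\theta'-\theta),\\
\delta h_{00}=8\,\delta J+4\re(\theta'b\bar A+\theta a\bar B).
\end{gather*}
The first two expressions satisfy $X_3=0$. They vanish only on the line $\theta=\theta'\in ie^{i(\phi+\phi')}\mathbb R$, so they obey no other relation. On this line $\delta h_{00}=8\,\delta J+4\re(\theta\tau ab)$, which is arbitrary under either hypothesis.
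\end{proof}

\subsection{Surjectivity property}

\begin{theorem}\label{onto}
In every model other than the five listed in Section 1, the range $\R$ is the whole space of traceless tensors.
\end{theorem}
\begin{proof}
\emph{Case 1: $\alpha=0$, $\beta\gamma\ne0$.} Use the notation (\ref{table}) for $Z_j$ instead of $Y_j$, and the same subspace for $u$. Now $f=2\xi'+x'+iy'$, $f'=-2\xi-x-iy$, $p=2q'$, $p'=-2q$. By (\ref{hs}),
\[
h_{00}=8\re(\bar a\xi'+\bar b\xi)+8(\beta xx'+\gamma yy').
\]
Take $u=k/\beta+il/\gamma$, so that $a=1$, $b=i$, and let the other independent variables vanish. This is a zero of $Q$. The variation of $u$ changes $h_{00}$ arbitrarily and nothing else. The other components linearize to
\begin{gather*}
\delta h_{++}=-4\re\xi,\quad \delta h_{--}=-4\im\xi',\quad \delta s_{+-}=2(\xi'-i\xi),\quad \delta h_{+-}=2(i\sigma-\bar\sigma'),\\
\delta s_{+0}=-2(q+ir),\quad \delta h_{+0}=-\delta s_{+0}-4\bar q',\quad
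\delta s_{-0}=2(r'+iq'),\quad \delta h_{-0}=\delta s_{-0}+4i\bar q .
\end{gather*}
Hence the image of $dQ$ is the kernel of $X=2\im s_{+-}-h_{++}+h_{--}$. The half-turn reverses $X$, and Proposition \ref{one} applies.

\medskip
In the remaining cases $\alpha=1$ and $(\beta,\gamma)\ne(0,0)$. When $(\kappa_1,\kappa_2)\ne(0,0)$ we take
\begin{equation}\label{choice}
x=1,\quad y=\nu,\quad x'=\kappa_2\nu,\quad y'=-\kappa_1,\qquad\text{with}\quad \nu\ne0,\quad \kappa_1+\kappa_2\nu^2\ne0 .
\end{equation}
Then $J=0$, $dJ\ne0$, $xy'\ne x'y$ and $a\ne0$. Also $b\ne0$, because $\beta=0$ implies $\kappa_1=1$ and $\gamma=0$ implies $\kappa_2=1$. In the same way $AB\ne0$ unless $\beta=\gamma=-2/3$.

\medskip
\emph{Case 2: $\Delta\ne0$.} If $\kappa_1=\kappa_2=0$, then $\beta=\gamma\in\{-1,-\frac12\}$. For these two models take $x=y=x'=1$, $y'=0$. Then $\tau ab=2\beta(2+3\beta)\ne0$, and a generic $\phi+\phi'$ satisfies the hypothesis of Proposition \ref{lin}. For the other models use (\ref{choice}). By (\ref{tau}), $|\tau|\ne2$, so the image of $dQ$ is $\ker X_3$. The half-turn, followed by a suitable rotation of $m$, reverses $X_3$. Proposition \ref{one} applies again.

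\medskip
\emph{Case 3: $\Delta=0$.} Here $\beta\ne\gamma$. The equalities $\kappa_1=\kappa_2=0$ would give $\GR$ or its dual, so (\ref{choice}) is available, and $AB\ne0$. Now $|\tau|=2$, and Proposition \ref{red} holds with $X_1,X_2,X_3$ on the whole torus (\ref{zero}).

Suppose first that $h\ne0$, and choose the tetrad so that $h_{++}\ne0$. By (\ref{null}), for each real $t$ there is a unique null rotation after which $a_1=te^{i\phi}$. For the rotated tensor $X_1=t$. Hence for small $\varepsilon>0$ the equation $\mu_1=0$ has a unique solution $t(\phi,\phi')\in[-1,1]$, and it is continuous. Insert it in $G=\mu_2+i\mu_3$.

The substitution $(\phi,t)\to(\phi+\pi,-t)$ changes neither the zero nor the rotated tensor, but it reverses $X_1$ and $X_3$. The substitution $\phi'\to\phi'+\pi$ reverses $X_2$ and $X_3$. Therefore
\[
G(\phi+\pi,\phi')=\overline{G(\phi,\phi')},\qquad G(\phi,\phi'+\pi)=-G(\phi,\phi').
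\]
If $G$ had no zero, it would have a continuous argument $\psi$ on the plane. The sum $\psi(\phi+\pi,\phi')+\psi(\phi,\phi')$ would be constant. But when $\phi'$ increases by $\pi$, both terms increase by the same odd multiple of $\pi$. This is a contradiction, so $G$ has a zero and $T\in\R$.

Suppose now that $h=0$, $s\ne0$, and choose the tetrad so that $s_{+0}\ne0$. By (\ref{null}), null rotations give $\omega:=s_{+-}$ any complex value. The product $a_1a_2$ is a non-zero constant times $s_{+0}s_{-0}=\omega^2-I$. For $\omega^2\ne I$ the equations $X_1=X_2=0$ have simple roots $\phi,\phi'$, and $e^{i(\phi+\phi')}$ is then a real multiple of $a_1a_2$. So $X_3$ is a non-zero real multiple of
\begin{equation}\label{rat}
\im\frac{K\omega}{\omega^2-I},\qquad K={\rm const}\ne0 .
\end{equation}
Choose $\omega$ at which this rational function takes a real, non-zero, non-critical value. There $(X_1,X_2,X_3)$ has a non-degenerate zero with respect to $\phi$, $\phi'$ and one real direction of $\omega$. Such a zero persists for small $\varepsilon$, so $T\in\R$.
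\end{proof}

\subsection{The teleparallel equivalent of GR}

Now $\alpha=1$, $\beta=-1$, $\gamma=-\frac12$. Let $T$ act on vectors by $(Tx)_b=x^aT_{ab}$. A vector $x$ is \emph{cyclic} if $x,Tx,T^2x,T^3x$ are independent. Such a vector exists exactly when every complex eigenspace of $T$ is one-dimensional. This holds on an open dense set, which includes all tensors with distinct eigenvalues.

\begin{theorem}\label{dense}
In $\GR$, every traceless tensor with a cyclic vector belongs to $\R$.
\end{theorem}
\begin{proof}
Take $u=-k-l$. Then $a=b=A=B=1$ and $\tau=2$. Since $J\equiv0$, Proposition \ref{lin} applies only where $\sin(\phi+\phi')\ne0$. It suffices to find a non-degenerate zero of $(X_1,X_2,X_3)$ in this region.

Let $h\ne0$. The non-cyclic vectors lie in finitely many proper subspaces. So there is a cyclic null vector $l$ with $T(l,l)\ne0$. Define $t$ as in Case 3 above, and consider $t=0$. Since $a_1=-4T(l,\bar m)$, the vectors $l$ and $Tl$ then span the same plane as $l$ and $k$. Since $a_2=4T(k,m)$, the part of $Tk$ orthogonal to this plane is $n=\frac14(\bar a_2m+a_2\bar m)$. Put $n'=\frac i4(\bar a_2m-a_2\bar m)$, which is orthogonal to $k,l,n$. That $l$ is cyclic means $T(n,n')\ne0$. By Proposition \ref{dict},
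\[
16\,T(n,n')=\im\big(|a_2|^2s_{+-}-a_2^2h_{+-}\big)\ne0 .
\]
Solve $X_2=0$ by $e^{i\phi'}=ia_2/|a_2|$. Then $X_3=\im(e^{-i\phi}M)$ with $M=e^{i\phi'}h_{+-}+e^{-i\phi'}s_{+-}$, and the last display says that $\im(e^{i\phi'}M)\ne0$. So $e^{i\phi}=M/|M|$ solves $X_3=0$, and $\sin(\phi+\phi')\ne0$. The Jacobian of $(X_1,X_2,X_3)$ in $(t,\phi',\phi)$ is triangular with non-zero diagonal.

Let $h=0$, and take the zero found from (\ref{rat}), where now $K=1$ and $a_1a_2=\omega^2-I$. If $\sin(\phi+\phi')=0$, then $\omega^2-I$ is real. So $\omega$ and $I$ are real. The imaginary part of $I$ is proportional to the Pfaffian of $T$. Hence $T$ has a kernel of dimension at least two, and no cyclic vector.
\end{proof}

The restriction to tensors with a cyclic vector cannot be dropped.

\begin{theorem}\label{gap}
Let $k$ be a null vector in the plane of $e_0,e_1$. In $\GR$ the traceless tensor
\begin{equation}\label{bad}
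T_{ab}=\lambda\,{\rm diag}(1,-1,1,1)+t\,k_ak_b,\qquad t\ne0,
\end{equation}
does not belong to $\R$ if $\alpha\lambda<0$.
\end{theorem}
\begin{proof}
Put $\alpha=1$. For (\ref{bad}) we have $s=0$, $h_{-j}=0$ for all $j$, ${\rm rank}\,h=2$, and $h_{00}=8\lambda$. We show that the first three properties force $h_{00}\ge0$. They are preserved by null rotations about $k$, and so is $h_{00}$.

Use (\ref{Y}) and (\ref{table}) with a general $z=ak+bl+cm+d\bar m$. In this model $U(Y)=2u+3z=\bar z$. In particular,
\begin{equation}\label{fp}
f=2\xi'+\bar b,\qquad p=2q'-\bar c .
\end{equation}
By (\ref{N}) and (\ref{U}), the quantity $Y_j\cdot z+N_j\cdot U(Y)$ equals $-s_{+0}$, $2s_{+-}$, $s_{-0}$ for $j=+,0,-$. Hence
\begin{equation}\label{Yz}
Y_j\cdot z=-N_j\cdot\bar z .
\end{equation}
We shall use the case $j=0$ of this relation, and the expression for $h_{00}$:
\begin{gather}
af+bf'+cp+dp'=a\bar b-\bar ab-|c|^2+|d|^2,\label{j0}\\
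h_{00}=|p|^2+|p'|^2-|c|^2-|d|^2-2\re(f\bar f'+a\bar b).\label{h00}
\end{gather}

Let $z=0$. If $Y_-\ne0$, it is a null vector of the Hermitian product, and $Y_0$ is orthogonal to it. In signature $(3,1)$ this gives $h_{00}=Y_0\cdot\bar Y_0\ge0$. If $Y_-=0$, then $f=0$ and (\ref{h00}) gives the same conclusion.

Let $z\ne0$. The complex vectors form a real symplectic 8-space with the form $\im(P\cdot\bar P')$. Define the real-linear map $\Gamma(\zeta)=\sum_j(\zeta_jY_j+\bar\zeta_j\bar N_j)$ on $\mathbb C^3$. By (\ref{Y}),
\[
\im\big(\Gamma(\zeta)\cdot\overline{\Gamma(\zeta')}\big)=\im\sum_{i,j}\big(\zeta_i\bar\zeta'_jh_{ij}+\zeta_i\zeta'_js_{ij}\big).
\]
The radical of this form is the plane $\zeta_+=\zeta_0=0$. Its image $V=\{\zeta Y_-+\bar\zeta\bar N_-\}$ is thus symplectically orthogonal to $\Gamma(\mathbb C^3)$. So is $i\bar z$, because $\Gamma(\zeta)\cdot z$ is purely imaginary by (\ref{Yz}).

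If $\dim V=2$, then $\Gamma$ is injective. The symplectic complement of its image is then two-dimensional and equals $V$, so $i\bar z\in V$. If $\dim V<2$, then $\zeta Y_-+\bar\zeta\bar N_-=0$ for some $\zeta\ne0$. In both cases $Y_-=\mu\bar z+\nu\bar N_-$ with complex numbers $\mu,\nu$ and $|\nu|=1$. In components,
\begin{equation}\label{Ym}
r'=-\mu\bar b,\qquad q'=\nu\bar d-\mu\bar a,\qquad \sigma'=\mu\bar c-\nu\bar b,\qquad \xi'=\mu\bar d .
\end{equation}

If $b\ne0$, we may assume, after a null rotation about $k$, that $d=0$. Then $\xi'=0$ and $f=\bar b$, and (\ref{j0}) gives $bf'=-\bar ab-2cq'$. Now (\ref{fp}) and (\ref{h00}) yield
\[
h_{00}=4|q'|^2+|p'|^2\ge0 .
\]

If $b=0$, then $r'=0$ and $0=h_{--}=|\sigma'|^2+|\xi'|^2$. So $f=0$, and $h_{00}=|p|^2+|p'|^2-|c|^2-|d|^2$. This is non-negative if $c=d=0$. Otherwise (\ref{Ym}) gives $\mu=0$, and $p=2\nu\bar d-\bar c$. For $d=0$ we obtain $h_{00}=|p'|^2$. For $d\ne0$, (\ref{j0}) gives $dp'=\bar d(d-2\nu c)$, and
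\[
h_{00}=|2d-\nu c|^2+|d-2\nu c|^2-|c|^2-|d|^2=4|d-\nu c|^2\ge0 .\qedhere
\]
\end{proof}

By duality, both theorems hold also for the model $\alpha:\beta:\gamma=2:-1:-2$. Together with Theorems \ref{elem} and \ref{onto}, this proves the classification stated in Section 1.

\section{Realization by solutions of the field equation}

So far $\C^a$ was arbitrary at the given point. Let us now require the coframe to satisfy (\ref{feq}).

\begin{theorem}\label{shell}
Suppose that the model is viable, or that
\begin{equation}\label{reg}
\alpha(\alpha+\beta)(\alpha+3\beta)(\alpha+2\gamma)\ne0 .
\end{equation}
Then every $T\in\R$ is the value at a point of the current of a local analytic vacuum solution. In $\GR$ the metric may be any analytic vacuum metric, the flat one included.
\end{theorem}
\begin{proof}
\emph{$\GR$.} The field equation involves only the metric. A local Lorentz transformation gives arbitrary values at a point to the Levi-Civita connection coefficients, and so to $\C^a$.

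\medskip
\emph{The models (\ref{reg}).} These are the models without additional primary constraints \cite{BHP}. We show that every value of $\C^a$ is realized. Take $\vt^a=\delta^a_0dt+\vt^a_idx^i$, with $\vt^a_i=\delta^a_i$ at the origin. There the velocities $\partial_t\vt^a_i$ consist of the vector $\partial_t\vt^0_i$ and of the symmetric traceless, trace and antisymmetric parts of $\partial_t\vt^j_i$. The Hessian of $\Lg$ on these four pieces is proportional to $\alpha+\beta$, $\alpha$, $\alpha+3\beta$ and $\alpha+2\gamma$. So the twelve equations $dx^i\wedge\E_a=0$ can be solved for $\partial_t^2\vt^a_i$. Also, the velocities are analytic functions of the restrictions $\pi_a$ of $*\F_a$ to $t=0$.

On $t=0$ choose $\vt^a_i$ affine in $x$, with the required derivatives, and $\pi_{a12}$, $\pi_{a13}$ constant, with the required values. The four constraints $d\pi_a=\T_a$ are then analytic ordinary differential equations in $x^1$ for $\pi_{a23}$. Solve them with the required initial values, and solve the twelve equations by the Cauchy-Kovalevskaya theorem. Then $\E_a=\varphi_a\,dx^1\wedge dx^2\wedge dx^3$, with $\varphi_a=0$ at $t=0$. The Noether identity $d\E_a=(e_a\hook\C^b)\wedge\E_b$ is a linear homogeneous equation for $\partial_t\varphi_a$. Hence $\E_a=0$.

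\medskip
\emph{The other viable models.} Here $\alpha=1$, $\beta=-1$ and $\Delta=1+2\gamma\ne0$. The value $T=0$ is given by the flat coframe. By Proposition \ref{exist} of the Appendix, it is enough to obtain every $T\ne0$ from some $\C^a$ with $w^2\ne0$.

Take the zero (\ref{zero}) with $x=y=x'=1$, $y'=0$, for which $\tau ab=2+2i(1+\gamma)\ne0$ and $|\tau|\ne2$. For generic $\phi+\phi'$, the proof of Proposition \ref{lin} produces all of $\ker X_3$ without varying $u$. The invariant $w^2=-2yy'$ vanishes at this zero and changes to first order with $y'$. So the differential of the quadratic map $(Q,w^2)$ has image $\ker X_3\oplus\mathbb R$. The proof of Proposition \ref{one}, applied to this map, shows that it takes the value $(T,1)$.
\end{proof}

\section{Concluding remarks}

We have found all the coframe models in which the vanishing trace is the only algebraic property of the energy-momentum tensor. They are all the models but five. In a viable model other than $\GR$, all 15 components of the tensor can be prescribed at a point of a vacuum solution. In particular, the 2-form $e_a\hook\T^a$ is arbitrary there, and the tensor may even be purely antisymmetric. This supplies, locally, the solutions with a non-zero antisymmetric part whose existence was suggested in \cite{Itin}.

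No model satisfies the null energy condition, for either sign of the Lagrangian, since each range found above contains tensors with $T(k,k)$ of both signs. In $\GR$ the range is dense, so no polynomial identity of Rainich type holds besides tracelessness. The restriction in Theorem \ref{gap} is of another kind. It is an inequality which holds only on a thin set of algebraically special tensors, and no choice of metric or frame can violate it. An inequality of Thompson \cite{Tho} for the diagonal of a complex symmetric matrix suggested to us that $\GR$ is a borderline case, but it is not used in the proof.

Two questions remain open. In $\GR$ we have not decided which tensors without a cyclic vector occur, apart from those excluded by Theorem \ref{gap}. Also, Theorem \ref{shell} does not cover the non-viable models which violate (\ref{reg}). In them the field equation may reduce the range.

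\appendix
\section{Local solutions of the viable models}

The Cauchy problem of these models is known to be degenerate on special backgrounds \cite{Kop,Nes}. We need only the following existence statement. The equation $\Omega=0$ in its proof is the equation for the axial torsion discussed in \cite{OP}.

\begin{proposition}\label{exist}
In a viable model other than $\GR$, every $\C^a$ with $w^2\ne0$ is the value at a point of $d\vt^a$ for a local analytic vacuum solution.
\end{proposition}
\begin{proof}
\emph{The equations.} Up to an exact form, $\Lg$ is a non-zero multiple of the Einstein-Hilbert Lagrangian plus $\frac12(\gamma+\frac\alpha2)\A\wedge*\A$. Treat $w=w_c\vt^c$ as an independent field, and replace the last term by $(\gamma+\frac\alpha2)(w\wedge\A+\frac12w\wedge*w)$. Describe the coframe by the metric $g$ and a Lorentz matrix $\Lambda$. The variation of $w$ gives $\A+*w=0$. The variation of $\Lambda$ gives $d(w\wedge\vt^a\wedge\vt^b)=0$. Since $d*\vt_a=-v_a*1$, these equations are
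\[
\Phi:=\A+*w=0,\qquad \Omega:=dw_c\wedge\vt^c+w\wedge v=0 .
\]
The variation of $g$ gives Einstein's equation. Its source contains only first derivatives of the fields, and it is conserved when $\Phi=\Omega=0$. Two differential consequences are also of the first order:
\[
d\Phi=\C^a\wedge\C_a+d*w,\qquad \Psi:=w\wedge d\Omega=w\wedge(dw\wedge v-dw_c\wedge\C^c).
\]

\emph{The jet at the origin.} Let $g$ be flat to first order, and choose the derivatives of $\Lambda$ to give the prescribed $\C^a$. Define a quadratic form $P$ by $P(n)*1=n_a\C^a\wedge n\wedge w$. Since $\A\wedge w=w^2*1$, its trace on $w^\perp$ is $w^2$. The form $2P(n)-n^2w^2$ then has trace $-w^2$. So there is a unit covector $n\perp w$, $n^2=\epsilon=\pm1$, with
\begin{equation}\label{nonchar}
P(n)\ne0,\qquad 2P(n)\ne\epsilon w^2 .
\end{equation}
The equation $\Omega=0$ fixes the antisymmetric part of the derivatives of $w_c$. By adding to $dw_c$ a multiple of $n_cn$ we achieve $\Psi=0$. By adding then a multiple of $w_cw$, which does not affect $\Psi$, we achieve $d\Phi=0$.

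\emph{The evolution system.} Use Gaussian coordinates $(t,x^1,x^2,x^3)$, orthonormal at the origin, where $dt=n$ and $w\parallel dx^3$. For the ten functions $\Lambda,w_c$ impose the ten equations
\begin{equation}\label{evol}
\partial_t\hook\Phi=0,\qquad \partial_t\hook\Omega=0,\qquad \Omega_{13}=\Omega_{23}=0,\qquad \Psi=0,\qquad d\Phi=0 .
\end{equation}
They can be solved for the $t$-derivatives. Indeed, a variation of these derivatives at the origin has the form $\delta\C^a=n\wedge\lambda^a{}_b\vt^b$, $\delta(dw_c)=\theta_cn$, with $\lambda_{ab}$ antisymmetric. Suppose that it preserves (\ref{evol}) to first order.
\begin{itemize}
\item[i)] The first equation gives $\lambda_{ab}=n_ay_b-y_an_b$ with $y\perp n$. Thus $\delta\C^a=n^an\wedge y$, $\delta v=\epsilon y$, and $\delta\Omega=n\wedge\theta+\epsilon w\wedge y$.
\item[ii)] The equations on $\Omega$ give $\theta=c_1n$ and $y=c_2w$.
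\item[iii)] Then $\delta\Psi=c_1P(n)*1$ and $\delta(d\Phi)=\big(\epsilon c_1+c_2(2P(n)-\epsilon w^2)\big)*1$.
\end{itemize}
By (\ref{nonchar}), $c_1=c_2=0$. Hence (\ref{evol}), together with the Einstein equations for $R_{ij}$, is a Cauchy-Kovalevskaya system.

\emph{The initial data.} On $t=0$ we impose $\Phi_{123}=0$, $(w\wedge\Omega)_{123}=0$ and the four Einstein constraints. The first two conditions contain no $t$-derivatives, and they hold for the jet at the origin. They can be solved for $\partial_1$ of the rotation parameter of $\Lambda$ in the $23$-plane and for $\partial_1w_2$. The Einstein constraints can be solved for $\partial_1^2g_{22}$ and for $\partial_1$ of the components $K_{22},K_{12},K_{13}$ of the extrinsic curvature. Choose the other data as affine functions, in local coordinates on the Lorentz group in the case of $\Lambda$. The Cauchy-Kovalevskaya theorem in $x^1$ gives analytic initial data with the prescribed jet. The same theorem in $t$ gives a solution of the evolution system.

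\emph{The remaining equations.} By (\ref{evol}), $\Phi=\Phi_{123}\,dx^1\wedge dx^2\wedge dx^3$ is closed. It vanishes initially, so $\Phi=0$. Next, $\Omega=\Omega_{12}\,dx^1\wedge dx^2$, and $\Omega_{12}$ vanishes initially because $w(\partial_3)\ne0$. The equation $w\wedge d\Omega=0$ is a homogeneous transport equation for $\Omega_{12}$, transversal to $t=0$. So $\Omega=0$. The source in Einstein's equation is therefore conserved, and the Bianchi identity propagates the Einstein constraints.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Itin0} Y. Itin, Energy-momentum current for coframe gravity, Class. Quantum Grav. {\bf 19} (2002) 173, gr-qc/0111036.
\bibitem{Itin} Y. Itin, Coframe energy-momentum current. Algebraic properties, Gen. Rel. Grav. {\bf 34} (2002) 1819, gr-qc/0111087.
\bibitem{OR} Yu. N. Obukhov and G. F. Rubilar, Covariance properties and regularization of conserved currents in tetrad gravity, Phys. Rev. D {\bf 73} (2006) 124017, gr-qc/0605045.
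\bibitem{IOBH} Y. Itin, Yu. N. Obukhov, J. Boos and F. W. Hehl, Premetric teleparallel theory of gravity and its local and linear constitutive law, Eur. Phys. J. C {\bf 78} (2018) 907, arXiv:1808.08048.
\bibitem{HBL} M. Hobson, W. Barker and A. Lasenby, Internal translation gauging and local gravitational energy in Weyl gauge theory, arXiv:2610.13777.
\bibitem{SN} L. L. So and J. M. Nester, Gravitational energy-momentum in small regions according to the tetrad-teleparallel expressions, arXiv:0811.4231.
\bibitem{For} J. B. Formiga, The energy-momentum tensor of gravitational waves, Wyman spacetime and freely falling observers, arXiv:1808.06237.
\bibitem{Rai} G. Y. Rainich, Electrodynamics in the general relativity theory, Trans. Amer. Math. Soc. {\bf 27} (1925) 106.
\bibitem{Liu} H. Liu, A note on the Rainich problem for SU(2) gauge, arXiv:2607.06246.
\bibitem{Agr} A. A. Agrachev, Quadratic mappings in geometric control theory, J. Soviet Math. {\bf 51} (1990) 2667.
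\bibitem{BHP} D. Blixt, M. Hohmann and C. Pfeifer, Hamiltonian and primary constraints of new general relativity, Phys. Rev. D {\bf 99} (2019) 084025, arXiv:1811.11137.
\bibitem{Tho} R. C. Thompson, Singular values and diagonal elements of complex symmetric matrices, Linear Algebra Appl. {\bf 26} (1979) 65.
\bibitem{Kop} W. Kopczy\'nski, Problems with metric-teleparallel theories of gravitation, J. Phys. A {\bf 15} (1982) 493.
\bibitem{Nes} J. M. Nester, Is there really a problem with the teleparallel theory?, Class. Quantum Grav. {\bf 5} (1988) 1003.
\bibitem{OP} Yu. N. Obukhov and J. G. Pereira, Metric-affine approach to teleparallel gravity, Phys. Rev. D {\bf 67} (2003) 044016, gr-qc/0212080.
\end{thebibliography}

\end{document}
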